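\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}
\title{Chromatic number and the realization of Stanley-Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which graded Stanley-Reisner rings with generators in degrees $2$, $4$ and $6$ are integral cohomology rings of spaces. We show that the topological chromatic number of Stanley and Takeda equals the ordinary chromatic number, and we prove the analogous statement in all higher degrees.
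\end{abstract}

\section{Introduction}

A graded ring is \emph{realizable} if it is isomorphic to $H^*(X;\Z)$ for some space $X$. Steenrod's problem \cite{S} asks which rings have this property. We study it for the Stanley-Reisner ring $SR(K,\phi)$ of a finite simplicial complex $K$, where $\phi$ gives each vertex a positive even degree. Notation is collected in Section \ref{sec:prelim}.

Call the multisets $\{2\}$, $\{4,6,\dots,2m\}$ and $\{4,8,\dots,4m\}$ \emph{standard}. They are the degrees of the generators for $BU(1)$, $BSU(m)$ and $BSp(m)$. Andersen and Grodal \cite{AG} proved that a polynomial ring is realizable exactly when its degrees form a union of standard multisets. Every Stanley-Reisner ring generated in degrees $2$ and $4$ is realizable \cite{DJ,BBCG}. In arbitrary degrees, Takeda \cite{Ta} showed that a \emph{standard partition} of the vertices suffices for realizability. He also showed that it is necessary if no edge joins two vertices of the same degree $2^i\geq4$.

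\subsection{The algebras $A(n,L)$}
Let $A(n,L)=SR(\Delta^{n-1}\ast L,\phi)$, where the $n$ vertices of the simplex have degree $4$ and the vertices of $L$ have degree $6$. For a graph $G$, Stanley and Takeda \cite{ST} define $\chi_{Top}(G)$ as the least $n$ for which $A(n,G)$ is realizable. Their main theorem is
\[
s_2\chi(G)\leq\chi_{Top}(G)\leq\chi(G),
\]
where $s_2\chi$ is the span chromatic number over $\F_2$. They show that the outer terms can differ, and ask for the value of $\chi_{Top}$. Since $A(n,G)\otimes\F_2$ has an unstable Steenrod algebra action whenever $s_2\chi(G)\leq n$, a further obstruction is needed. Chern classes provide one.

\begin{theorem}[Theorem \ref{chromatic}]
$A(n,L)$ is realizable if and only if $\chi(L^1)\leq n$. In particular $\chi_{Top}(G)=\chi(G)$ for every graph $G$.
\end{theorem}

The proof uses only degrees up to $16$ and the prime $2$, so it also answers the questions in \cite[Section 9.2]{ST} about truncations of $A(n,G)$.

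\subsection{All algebras with generators in degrees $2$, $4$ and $6$}
Realizable Stanley-Reisner rings generated in degrees $4$ and $6$ are classified in \cite{ST} when there are two generators of degree $4$. One might hope that in general a standard partition, which is a kind of colouring, is necessary. This is false (Example \ref{bowtie}). The correct notion is a \emph{frame} (Definition \ref{frame}). It consists of a basis for the linear forms on each intersection of maximal simplices, with a simple rule relating the bases.

\begin{theorem}[Theorem \ref{classification}]
Suppose all vertices have degree at most $6$. Then $SR(K,\phi)$ is realizable if and only if $(K,\phi)$ has a frame over $\F_p$ for every prime $p\not\equiv1\pmod3$.
\end{theorem}

Only an explicit finite set of primes has to be checked (Proposition \ref{finite}), so the criterion is a finite computation.

\subsection{Higher degrees}
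Hu and Stanley \cite{HS} studied analogues $B(n,G)$ and $A_p(\mathbf s,G)$ of $A(n,G)$, in which the vertices of $G$ have degree $8$ or $2p+2$. They obtained necessary conditions from span colourings and sufficient conditions from ordinary colourings. For $B(n,G)$ they proved $\chi(G)\leq n$ under the extra assumption that the realization receives a suitable map from $BSp(1)^n$. The next theorem settles these families. Fix $d\geq3$, and call $\{4,6,\dots,2d-2\}$ and, for even $d$, $\{4,8,\dots,2d-4\}$ \emph{extendable}.

\begin{theorem}[Theorem \ref{join}]
Let $K=\Delta\ast L$, where $\Delta$ is a simplex with vertices of degree less than $2d$, and the vertices of $L$ have degree $2d$. Then $SR(K,\phi)$ is realizable if and only if the degrees of $\Delta$ can be divided into standard multisets, at least $\chi(L^1)$ of which are extendable.
\end{theorem}

The last two theorems rest on Theorem \ref{structure}, which attaches a compact Lie group to each intersection of maximal simplices. It also shows that the hypothesis of Takeda's theorem is needed only in degree $4$, as he expected (Corollary \ref{takeda}). We do not obtain a classification for arbitrary $K$ in arbitrary degrees.

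\subsection{Outline of sections}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:chern} computes $\chi_{Top}$ by an elementary argument that is independent of the later sections. In Section \ref{sec:tori} we construct the Lie groups, and in Section \ref{sec:join} we use them to colour joins. Section \ref{sec:frames} extracts frames from spaces, and Section \ref{sec:construct} builds spaces from frames. Section \ref{sec:problems} contains two questions.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the vertex set of $K$; every vertex is assumed to be a simplex. The ring $SR(K,\phi)$ is $\Z[V]$ modulo the monomials whose support is not in $K$. Put $V_k=\phi^{-1}(k)$ and $\sigma_k=\sigma\cap V_k$. For a ring $R$ and a simplex $\sigma$, we write $R[\sigma]$ for the graded polynomial ring on $\sigma$. \emph{Restriction} to $\sigma$ sets the other vertices equal to zero. The $p$-adic integers are denoted $\Z_p$.

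Let $P=P_{\max}(K)$ be the poset of intersections of one or more maximal simplices, and let
\[
P'=\{\sigma\setminus V_2\mid\sigma\in P\}.
\]
Both are closed under intersection. For $v\notin V_2$, let $\bar v$ be the least member of $P'$ containing $v$.

A \emph{standard partition} is a partition of $V\setminus V_2$ such that, for each part $A$ and each $\sigma\in P$, the degrees of $A\cap\sigma$ form a standard or empty multiset.

\begin{theorem}[Takeda \cite{Ta}]\label{partition}
If $(K,\phi)$ has a standard partition, then $SR(K,\phi)$ is realizable.
\end{theorem}

Let $Q\subset K$ be closed under intersection. A functor $D$ from $Q$ to spaces \emph{realizes $R[-]$} if there are isomorphisms $H^*(D_\sigma;R)\cong R[\sigma]$ under which the maps of $D$ induce the restrictions. The following lemma is standard; compare \cite{Ta}.

\begin{lemma}\label{hocolim}
If $D$ realizes $R[-]$, then $H^*(\hocolim_QD;R)\cong\lim_QR[\sigma]$. For $Q=P$ this ring is $SR(K,\phi)\otimes R$.
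\end{lemma}

\begin{proof}
The functor $R[-]$ splits according to monomials. The summand of a monomial is $R$ on those $\sigma$ which contain its support, and $0$ elsewhere. If there are such $\sigma$, there is a least one. The summand is then coinduced from that object, so it has limit $R$ and no higher limits. Now apply the Bousfield-Kan spectral sequence \cite{BK}.
\end{proof}

\section{Colourings from Chern classes}\label{sec:chern}

In this section $R$ is $\Z$ or $\Z_{(2)}$. We write $A^k$ for the quotient of a graded ring $A$ by its elements of degree greater than $k$, and $A^\infty=A$.

\begin{lemma}\label{wu}
Suppose $H^*(X;R)$ is torsion free and concentrated in even degrees. For every $x\in H^4(X;\F_2)$ there is $q\in H^8(X;\F_2)$ with
\[
\Sq^4\Sq^2x=x\Sq^2x+\Sq^2q.
\]
\end{lemma}

\begin{proof}
Lift $x$ to a map $X\to K(R,4)$. This lifts through $c_2$ to the $R$-localization of $BSU$, since the obstructions lie in $H^{\rm odd}(X;R)$. In $H^*(BSU;\F_2)$ the Wu formula gives $\Sq^2c_2=c_3$, $\Sq^4c_3=c_2c_3+c_5$ and $\Sq^2c_4=c_5$. Take $q$ to be the pullback of $c_4$.
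\end{proof}

\begin{theorem}\label{chromatic}
Let $16\leq k\leq\infty$. There is a space $X$ with $H^*(X;R)\cong A(n,L)^k\otimes R$ if and only if $\chi(L^1)\leq n$.
\end{theorem}

\begin{proof}
If $\chi(L^1)\leq n$, then $A(n,L)$ is realizable \cite[Theorem 8.4]{ST}. Skeleta of a realization with only even cells realize the truncations.

Conversely, suppose $X$ exists. Put $H=H^*(X;\F_2)$, with generators $x_1,\dots,x_n$ of degree $4$ and $y_1,\dots,y_m$ of degree $6$. Let $U$ and $N$ be the duals of $H^4$ and $H^6$, and let $b_1,\dots,b_m\in N$ be dual to the $y_i$. Let $u\colon N\to U$ be dual to $\Sq^2$. Since $H^{10}=H^4\otimes H^6$, we can write
\[
\Sq^4y_i=\sum_jf_{ij}y_j,\qquad f_{ij}\in H^4.
\]
Dually, $U$ acts on $N$ by $a\cdot b_j=\sum_if_{ij}(a)b_i$. For a clique $\sigma$ of $L^1$, let $N_\sigma=\langle b_i\mid i\in\sigma\rangle$.

\emph{Step 1. If $b\in N_\sigma$, then $u(b)\cdot b=b$.}
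Because $\sigma$ is a clique, there is a functional on $H^{12}$ that kills the monomials in the $x_i$ and sends $yy'$ to $y(b)y'(b)$ for $y,y'\in H^6$. Apply it to the Adem relation $\Sq^2\Sq^4y=y^2$. The result is $y(u(b)\cdot b)=y(b)$ for all $y$.

\emph{Step 2. $\Sq^2$ vanishes on $H^6$.}
If $i\neq j$ are not adjacent, then $y_i\Sq^2y_j+y_j\Sq^2y_i=0$ in $H^{14}=H^8\otimes H^6$, so $\Sq^2y_i=0$. The vertices having no non-neighbour form a clique, so their vectors $u(b_i)$ are independent by Step 1. The relation
\[
0=\Sq^2\Sq^2x=\sum_ix(u(b_i))\Sq^2y_i,\qquad x\in H^4,
\]
now gives $\Sq^2y_i=0$ for these vertices as well.

\emph{Step 3. The action of $U$ is diagonalizable.}
We have $\Sq^4\Sq^4y_i=\Sq^6\Sq^2y_i=0$. By the Cartan formula, the matrix $F=(f_{ij})$ satisfies $F^2=(f_{ij}^2)$. Writing $F=\sum_lx_lF_l$, this says that the $F_l$ are commuting idempotents. Hence
\[
N=\bigoplus_{c\in H^4}N^c,\qquad a\cdot b=c(a)b\quad\text{for }b\in N^c.
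\]

\emph{Step 4. If $\sigma$ is a maximal clique, then $N_\sigma$ is $U$-invariant.}
Let $l\in\sigma$ and $i\notin\sigma$. Choose $j\in\sigma$ not adjacent to $i$. In $\Sq^4(y_iy_j)=0$, the coefficient of the nonzero monomial $y_jy_l$ is $f_{il}$. Thus $f_{il}=0$, as required.

It follows that $N_\sigma=\bigoplus_c(N_\sigma\cap N^c)$. By Step 1, every nonzero $b\in N_\sigma\cap N^c$ has $c(u(b))=1$. Therefore
\begin{equation}\label{dimone}
\dim(N_\sigma\cap N^c)\leq1.
\end{equation}
The $N_\sigma$ span $N$. So for each $c$ in $C=\{c\mid N^c\neq0\}$ we can choose $e_c\in u(N^c)$ with $c(e_c)=1$.

\emph{Step 5. $|C|\leq n$.}
Regard the class $q$ of Lemma \ref{wu} as a quadratic form on $U$, and let $\tilde q$ be its polar form. Evaluating the lemma on $a\otimes b$ gives
\[
x(u(a\cdot b))=x(a)\,x(u(b))+\tilde q(a,u(b)).
\]
Letting $x$ run through a basis, we obtain a symmetric bilinear product $\ast$ on $U$ with $u(a\cdot b)=a\ast u(b)$. In particular $a\ast e_c=c(a)e_c$. For $c\neq c'$ this shows that the nonzero vectors $e_c$ and $e_{c'}$ are distinct, hence independent. Symmetry gives
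\[
c(e_{c'})e_c=c'(e_c)e_{c'},
\]
so $c(e_{c'})=0$. Thus $C$ is linearly independent in $H^4$.

\emph{Step 6. The colouring.}
Let $b_i^c$ be the component of $b_i$ in $N^c$. Expanding $b_1\wedge\dots\wedge b_m\neq0$, we find $c(1),\dots,c(m)\in C$ such that the $b_i^{c(i)}$ are independent. Adjacent vertices $i,j$ lie in a common maximal clique $\sigma$, and then $b_i^{c(i)},b_j^{c(j)}\in N_\sigma$. By \eqref{dimone}, $c(i)\neq c(j)$.
\end{proof}

\begin{example}
The graph $G=A_{(\Z/2)^3}$ of \cite{ST} has $s_2\chi(G)=3<\chi(G)$. So $A(3,G)\otimes\F_2$ has an unstable Steenrod algebra action, but neither $A(3,G)$ nor $A(3,G)^{18}$ is realizable, even $2$-locally. The theorem also shows that the stabilized invariants $\chi_{Top,t}$ of \cite[Section 9.3]{ST} all equal $\chi$.
\end{example}

\section{Lie groups attached to simplices}\label{sec:tori}

Given a compact semisimple Lie group $G_\sigma$, let $W_\sigma$ be its Weyl group and let $\ft_\sigma$ be its cocharacter lattice tensored with $\Q_p$. We identify $H^*(BG_\sigma;\Q_p)$ with the $W_\sigma$-invariant polynomials on $\ft_\sigma$. The space $\ft_\sigma$ is a sum of pairwise non-isomorphic irreducible $W_\sigma$-modules, which we call its \emph{factors}.

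\begin{theorem}\label{structure}
Suppose $SR(K,\phi)$ is realizable. Let $p=2$, or let $p\not\equiv1\pmod3$ and $\phi\leq6$. For each $\sigma\in P'$ there are a product $G_\sigma$ of special unitary and symplectic groups and an isomorphism
\[
\Z_p[\sigma]\cong H^*(BG_\sigma;\Z_p).
\]
These can be chosen so that each restriction $\Q_p[\sigma]\to\Q_p[\tau]$ is induced by an injective linear map $\ft_\tau\to\ft_\sigma$.
\end{theorem}

A realization of $SR(K,\phi)$ does not come with spaces realizing the quotients $\Z[\sigma]$, so \cite{AG} does not apply directly. We work with quotients of its $K$-theory instead.

Fix a realization $X$. Its homology is free, even and finitely generated in each degree. After a plus construction we may take $X$ simply connected, of finite type and with only even cells \cite[3F.12, 4C.1]{Ha}.

\subsection{The $K$-theory of a simplex}
Let $\Lambda_X\subset\prod_kH^{2k}(X;\Q_p)$ be the image of $p$-adic $K$-theory under the Chern character. The \emph{leading term} of a series is its nonzero component of lowest degree. As $X$ has even cells, the leading terms of elements of $\Lambda_X$ are exactly the nonzero homogeneous elements of $H^*(X;\Z_p)$. Moreover $\Lambda_X$ is complete for the degree filtration. Let $\Lambda_\sigma\subset\Q_p[[\sigma]]$ be the restriction of $\Lambda_X$ to $\sigma$.

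\begin{lemma}\label{Ktheory}
Let $\sigma\in P\cup P'$. There are $\xi_v\in\Lambda_X$ with leading term $v$, for $v\in V$, such that $\xi_v|_\sigma=0$ when $v\notin\sigma$. Consequently $\Lambda_\sigma=\Z_p[[\,\xi_v|_\sigma : v\in\sigma\,]]$.
\end{lemma}

\begin{proof}
First let $\sigma$ be maximal. We claim that the leading term $z$ of any nonzero $\xi|_\sigma$, with $\xi\in\Lambda_X$, is integral. Choose $\eta\in\Lambda_X$ with leading term $m=\prod_{v\in\sigma}v$. Then $(\eta^k\xi)|_\sigma$ has leading term $m^kz$, of degree $k\deg m+\deg z$. On any other maximal simplex $m$ vanishes, so there $\eta^k\xi$ begins in degree at least $k(\deg m+2)$. Cohomology classes are detected on maximal simplices. Hence for large $k$ the leading term of $\eta^k\xi$ restricts to $m^kz$. So $m^kz$ is integral, and therefore so is $z$.

Now let $v\notin\sigma$, and take any $\xi$ with leading term $v$. By the claim, we can cancel the terms of $\xi|_\sigma$ one degree at a time, using elements of $\Lambda_X$ that begin above degree $\phi(v)$. The limit is $\xi_v$.

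For general $\sigma$, a vertex $v\notin\sigma$ either misses some maximal simplex containing $\sigma$, or has degree $2$. In the second case take $\xi_v=e^v-1$. The last assertion holds because every element of $\Lambda_X$ is a power series in the $\xi_v$.
\end{proof}

\subsection{Tori}
Let $M$ be a free $\Z_p$-module with basis $t_1,\dots,t_r$ in degree $2$. Write $S(M)$ for its symmetric algebra, and put
\[
\Lambda(M)=\Z_p[[e^{t_1}-1,\dots,e^{t_r}-1]]\subset\Q_p[[t_1,\dots,t_r]].
\]
These are the $p$-adic cohomology and $K$-theory of the classifying space of a torus. Also $\Lambda(M)$ is the Iwasawa algebra of $M$: its elements are the integrals $\int_Me^m\,d\mu(m)$ of $\Z_p$-valued measures $\mu$.

\begin{definition}
A \emph{torus} for $\sigma\in P\cup P'$ is a finite extension of graded $\Z_p$-algebras $g\colon\Z_p[\sigma]\hookrightarrow S(M)$ such that $g(\Lambda_\sigma)\subset\Lambda(M)$.
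\end{definition}

Since both rings are polynomial, $S(M)$ is then free over $\Z_p[\sigma]$. The next proof adapts the construction of maximal tori in \cite{DMW}; the same properties of Lannes' functor are used in \cite{AG}.

\begin{lemma}\label{exist}
Every maximal simplex $\sigma$ has a torus.
\end{lemma}

\begin{proof}
Let $H=H^*(X;\F_p)$. For every maximal $\tau$, the quotient $\F_p[\tau]$ of $H$ is an unstable algebra over the Steenrod algebra \cite[Proposition 6.4]{ST}. By Adams and Wilkerson \cite{AW}, the domain $\F_p[\sigma]$ embeds as an unstable algebra in $H^*(BE;\F_p)$ for some elementary abelian $p$-group $E$. Let $f\colon H\to H^*(BE;\F_p)$ be the resulting map, and let $T_f$ be the corresponding component of Lannes' functor \cite{La}.

For maximal $\tau\neq\sigma$, the map $f$ does not factor through $\F_p[\tau]$, so $T_f\F_p[\tau]=0$. Apply the exact functor $T_f$ to $H\hookrightarrow\prod_\tau\F_p[\tau]$ and to $H\twoheadrightarrow\F_p[\sigma]$. This gives
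\[
T_fH\cong T_f\F_p[\sigma].
\]
The right side is a finitely generated polynomial algebra \cite[Theorem 1.2]{DW2}, concentrated in even degrees \cite[Proposition 2.1.3]{La}, and finite over $\F_p[\sigma]$ \cite[Section 1]{He}. It contains $\F_p[\sigma]$, because the embedding in $H^*(BE;\F_p)$ factors through it.

As $T_fH$ has finite type and vanishes in degree $1$, Lannes' theorem \cite[Section 3]{La} identifies it with the cohomology of a component $Y$ of $\operatorname{map}(BE,X^\wedge_p)$. A space with such cohomology $p$-completes to the classifying space of a connected $p$-compact group \cite[Proposition 2.2]{AG}. A maximal torus $BT\to Y^\wedge_p$ induces a finite extension in mod $p$ cohomology \cite[Section 9]{DW1}.

Composing with evaluation, we get $BT\to X^\wedge_p$ and hence $g\colon H^*(X;\Z_p)\to S(M)$. The kernel of $g$ is prime, so $g$ factors through $\Z_p[\tau]$ for some maximal $\tau$. Modulo $p$, the map $g$ is a finite extension of $\F_p[\sigma]$. So $\tau=\sigma$, and $\Z_p[\sigma]\to S(M)$ is finite and injective. Naturality of the Chern character gives $g(\Lambda_\sigma)\subset\Lambda(M)$.
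\end{proof}

To reach the other simplices we use a rigidity statement, close to Chai's theorem on formal tori \cite{Ch}.

\begin{lemma}\label{linear}
Let $\mathfrak a\subset S(M)\otimes\Q$ be the ideal generated by the homogeneous components of the elements of a subset $J\subset\Lambda(M)$. Every minimal prime over $\mathfrak a$ is generated by linear forms.
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be such a prime. Since $\mathbb C_p$ is algebraically closed of infinite transcendence degree over $\Q_p$, there is a $\Q_p$-algebra map $S(M)\otimes\Q\to\mathbb C_p$ with kernel $\mathfrak q$. Let $z\colon M\to\mathbb C_p$ be its restriction, and put $\bar M=M/\ker z$.

The image in $\Lambda(\bar M)$ of an element of $J$ is given by a measure $\mu$ on $\bar M$. Its homogeneous components vanish at $z$, which means that
\[
\int z(m)^k\,d\mu(m)=0\qquad\text{for all }k\geq0.
\]
Now $z$ identifies $\bar M$ with a compact subset of $\mathbb C_p$. On such a set the polynomials are uniformly dense in the continuous functions, by Kaplansky's theorem \cite{Ka}. Thus $\mu=0$. We conclude that $\mathfrak a\subset(\ker z)\subset\mathfrak q$, and minimality gives $\mathfrak q=(\ker z)$.
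\end{proof}

Part (2) of the next lemma is an analogue of a theorem of Adams and Mahmud \cite{AM}.

\begin{lemma}\label{tori}
Let $g\colon\Z_p[\sigma]\to S(M)$ be a torus.
\begin{enumerate}
\item If $\tau\subset\sigma$ is in $P\cup P'$, there are a torus $\Z_p[\tau]\to S(M')$ and a surjection $M\to M'$ inducing the restriction.
\item Any other torus for $\sigma$ differs from $g$ by an isomorphism of lattices.
\item $\Z_p[\sigma]=S(M)^W$ for a finite group $W\subset GL(M)$ generated by reflections.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose the $\xi_v$ of Lemma \ref{Ktheory} for $\tau$. Apply Lemma \ref{linear} to the elements $g(\xi_v|_\sigma)$ with $v\in\sigma\setminus\tau$. Then $\mathfrak a$ is generated by $g(\sigma\setminus\tau)$. A minimal prime over it has height at most $|\sigma\setminus\tau|$, and is generated by a direct summand $M_0$ of $M$. So $M'=M/M_0$ has rank at least $|\tau|$. The induced map $\Z_p[\tau]\to S(M')$ is finite, hence injective by dimension. It carries $\Lambda_\tau$ into $\Lambda(M')$, since $\Lambda_\sigma\to\Lambda_\tau$ is onto.

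(2) Let $g'\colon\Z_p[\sigma]\to S(M')$ be another torus. Apply Lemma \ref{linear} to the elements $g\xi-g'\xi\in\Lambda(M\oplus M')$ with $\xi\in\Lambda_\sigma$. The quotient by $\mathfrak a$ is
\[
\bigl(S(M)\otimes_{\Z_p[\sigma]}S(M')\bigr)\otimes\Q,
\]
which is finite and free over both $S(M)\otimes\Q$ and $S(M')\otimes\Q$. Each irreducible component of its spectrum is therefore a linear subspace mapping finitely onto both factors. So it is the graph of a linear isomorphism compatible with $g$ and $g'$. This isomorphism preserves the lattices, because $S(M)$ and $S(M')$ are the integral closures of $\Z_p[\sigma]$ in their fraction fields.

(3) Take $g'=g$ above. Every component is the graph of a linear automorphism, so the extension of fraction fields is Galois with group $W\subset GL(M)$. Since $\Z_p[\sigma]$ is normal, it equals $S(M)^W$. Since it is polynomial, $W$ is generated by reflections, by the Shephard-Todd theorem.
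\end{proof}

\subsection{Identifying the groups}
Polynomial invariants alone would allow groups such as $SO(2m)$ at the prime $2$. These are excluded by $K$-theory. For a reflection $s\in W$, let $\beta_s$ generate the rank one module $(1-s)M$.

\begin{lemma}\label{jacobian}
The Jacobian $j=\det(\partial g(v)/\partial t_i)$ of a torus is a unit multiple of $\prod_s\beta_s$, where $s$ runs through the reflections in $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{Ktheory}, the associated graded of $\Lambda_\sigma\subset\Lambda(M)$ is $\Z_p[\sigma]\subset S(M)$. So $\Lambda(M)$ is free of rank $|W|$ over $\Lambda_\sigma$, and the extension of fraction fields is Galois with group $W$. Let $\tilde j$ be the Jacobian of this extension of power series rings. Its leading term is $j$.

We compute the order of $\tilde j$ at each height one prime $\mathfrak q$ of $\Lambda(M)$. An element $w$ lies in the inertia group $I_{\mathfrak q}$ exactly when $e^m-1\in\mathfrak q$ for all $m\in(1-w)M$. These series generate an ideal whose height is the rank of $(1-w)M$. Thus $w\neq1$ lies in $I_{\mathfrak q}$ exactly when $w$ is a reflection and $\mathfrak q$ divides $e^{\beta_w}-1$.

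The series $e^{\beta_w}-1$ is square free and not divisible by $p$. Hence $I_{(p)}$ is trivial, so the extension is \'etale at $(p)$ and $\tilde j$ has order zero there. Every other $\mathfrak q$ has residue characteristic zero, so $\tilde j$ has order $|I_{\mathfrak q}|-1$ there. Therefore $\tilde j$ is a unit times $\prod_s(e^{\beta_s}-1)$. Take leading terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemmas \ref{exist} and \ref{tori}, each $\sigma\in P'$ has a torus, unique up to isomorphism, and restrictions are induced by surjections of lattices. It remains to identify $(W,M)$. Note that $M^W=0$, since $\sigma$ has no vertex of degree $2$.

By \cite[Theorem 11.1]{AGMV}, $(W,M)$ is the product of the $p$-adic completion of a reflection group over $\Z$ and of exotic irreducible groups, meaning those not defined over $\Q$. For $p=2$ the only exotic group is $G_{24}$. If $\phi\leq6$, the classification of reflection groups \cite{CE} leaves only the irreducible factors $S_2$, $S_3$ and $\Z/3$. The last requires $p\equiv1\pmod3$. So in all our cases the reflections have order two.

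The Jacobian $j$ generates the different of the complete intersection $\Z_p[\sigma]\subset S(M)$ \cite{SS}. That is, every $\Z_p[\sigma]$-linear map $S(M)\to\Z_p[\sigma]$ has the form $h\mapsto\operatorname{Tr}(\omega h/j)$ with $\omega\in S(M)$. Apply this to a retraction and put $h=1$. By Lemma \ref{jacobian}, after rescaling we obtain a homogeneous $\omega$ with
\begin{equation}\label{index}
\sum_{w\in W}\det(w)\,w\omega=\prod_s\beta_s.
\end{equation}
The antisymmetrization operator on the left is the tensor product of the operators of the factors of $(W,M)$. Each of these vanishes below the degree of its own product $\prod\beta_s$. In that degree its image consists of multiples of $\prod\beta_s$, and we now see which multiples occur.

The group $G_{24}$ has order $336$, contains $-1$, and has one conjugacy class of reflections. No $\beta_s$ is divisible by $2$, for otherwise the group would act trivially modulo $2$ and would be a $2$-group. On the other hand, pairing $w$ with $-w$ shows that every antisymmetrization is divisible by $2$. So only even multiples occur.

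For the factor defined over $\Z$, choose the $\beta_s$ to be generators over $\Z$. The $\pm\beta_s$ are then the roots of a compact connected semisimple group $G$. By Demazure \cite{De}, the multiples that occur are those of a positive integer $t$, the torsion index. Its prime divisors are the primes dividing $|\pi_1G|$ and the torsion primes of the root system.

Equation \eqref{index} now shows that there is no exotic factor and that $p\nmid t$. Hence $M$ is the $p$-adic weight lattice of the universal cover $G_\sigma$ of $G$. The prime $2$ is a torsion prime of every irreducible root system not of type $A$ or $C$, and for $\phi\leq6$ only $A_1$ and $A_2$ occur. So $G_\sigma$ has the stated form, and $S(M)^W=H^*(BG_\sigma;\Z_p)$.
\end{proof}

\begin{corollary}\label{takeda}
If $SR(K,\phi)$ is realizable, then so is $\Z[\sigma]$ for every $\sigma\in P$. If no edge joins two vertices of degree $4$, then $SR(K,\phi)$ is realizable if and only if the degrees of each nonempty $\sigma\in P'$ form a standard multiset.
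\end{corollary}

\begin{proof}
Apply Theorem \ref{structure} with $p=2$, noting that each simple factor of $G_\sigma$ contributes one generator of degree $4$. For the converse, use Theorem \ref{partition} with a single part.
\end{proof}

We record how the linear maps interact with the Weyl groups.

\begin{lemma}\label{weyl}
Let $\iota\colon\ft_\tau\to\ft_\sigma$ be a linear map that pulls invariants back to invariants. Any linear map with the same effect on invariants is $w'\iota$ for some $w'\in W_\sigma$. In particular, for each $w\in W_\tau$ there is $w'\in W_\sigma$ with $\iota w=w'\iota$. The preimage under $\iota$ of a sum of factors is a sum of factors.
\end{lemma}

\begin{proof}
Invariants separate orbits. So if $\iota'$ has the same effect as $\iota$, the finitely many subspaces $\ker(\iota'-w'\iota)$ cover $\ft_\tau$, and one of them is everything. Taking $\iota'=\iota w$ gives the second statement. This makes the preimage in the third statement $W_\tau$-invariant.
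\end{proof}

\section{Colourings in higher degrees}\label{sec:join}

\begin{theorem}\label{join}
Let $d\geq3$ and $K=\Delta\ast L$, where $\Delta$ is a simplex with vertices of degree less than $2d$, and the vertices of $L$ have degree $2d$. Then $SR(K,\phi)$ is realizable if and only if the degrees of $\Delta$ can be divided into standard multisets, at least $\chi(L^1)$ of which are extendable.
\end{theorem}

\begin{proof}
Given such a division and a colouring, add the vertices of colour $i$ to the $i$th extendable part. This gives a standard partition, so Theorem \ref{partition} applies.

For the converse, use Theorem \ref{structure} with $p=2$. Call a factor \emph{top} if it is $SU(d)$ or $Sp(d/2)$. Let $\mathcal T_\sigma$ be the set of top factors of $\ft_\sigma$, so that $|\mathcal T_\sigma|=|\sigma_{2d}|$. All restrictions are bijective in degrees below $2d$.

\emph{Step 1. Let $\tau\subset\sigma$. Each top factor $\fu$ of $\ft_\tau$ maps into a single top factor $\fu'$ of $\ft_\sigma$, and the other factors of $\ft_\tau$ project to zero in $\fu'$.}
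We use regular eigenvectors, as in \cite{Sp}. Let $\fu'$ be any factor to which $\fu$ projects nontrivially, hence injectively by Lemma \ref{weyl}. Over $\overline\Q_2$, a Coxeter element of $\fu$ has an eigenvector $z$ whose eigenvalue is a primitive $d$th root of unity. Its image $z'$ in $\fu'$ is an eigenvector, with the same eigenvalue, of an element of $W_\sigma$.

All generators of degree less than $2d$ therefore vanish at $z'$. Since $z'\neq0$, the factor $\fu'$ is top. Moreover, in the standard coordinates, the entries of $z'$ (for $SU(d)$) or their squares (for $Sp(d/2)$) are the roots of $t^d=c$ or $t^{d/2}=c$, with $c\neq0$. So $z'$ has trivial stabilizer in the Weyl group of $\fu'$.

If $w$ belongs to the Weyl group of another factor of $\ft_\tau$, then $w$ fixes $z$. The element $w'$ of Lemma \ref{weyl} then fixes $z'$ and so acts trivially on $\fu'$. Hence that other factor projects to zero in $\fu'$. It follows that the degree $4$ generator of $\fu'$ restricts to a multiple of that of $\fu$. As restriction is bijective in degree $4$, there is only one such $\fu'$.

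We may thus regard $\mathcal T_\tau$ as a subset of $\mathcal T_\sigma$.

\emph{Step 2. If $\tau,\tau'\subset\sigma$, then $\mathcal T_{\tau\cap\tau'}=\mathcal T_\tau\cap\mathcal T_{\tau'}$ in $\mathcal T_\sigma$.}
The indecomposables of $\Q_2[\sigma]$ in degree $2d$ have a basis $y_{\fu'}$ indexed by $\mathcal T_\sigma$. If $\fu'\notin\mathcal T_\tau$, then by Step 1 the restriction of $y_{\fu'}$ to $\ft_\tau$ does not involve the top factors, so it is decomposable. Counting dimensions, these $y_{\fu'}$ form a basis of the kernel of restriction to $\tau$ on indecomposables. That kernel is also spanned by $\sigma_{2d}\setminus\tau$. Hence the kernel for $\tau\cap\tau'$ is the sum of the kernels for $\tau$ and $\tau'$, which proves the claim.

\emph{Step 3. The colours.}
Let $\rho$ be the least member of $P'$. Define $G_0\subset G_\rho$ by replacing each $SU(d)$ by $SU(d-1)$ and each $Sp(d/2)$ by $Sp(d/2-1)$. Then $BG_0$ has the degrees of $\Delta\setminus V_2$. The composite $\ft_0\to\ft_\rho\to\ft_\sigma$ is bijective on invariants in degrees below $2d$. Let $C_\sigma$ be the set of factors of $\ft_0$ that it maps into the sum of the top factors. We claim that $|C_\sigma|=|\sigma_{2d}|$ and that all members of $C_\sigma$ have extendable degrees.

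The generators of $H^*(BG_\sigma;\Q_2)$ of degree below $2d$ restrict to polynomial generators of $H^*(BG_0;\Q_2)$. Those belonging to non-top factors generate a prime ideal. By Lemma \ref{weyl}, their common zero set in $\ft_0\otimes\overline\Q_2$ is the sum of the members of $C_\sigma$. So the quotient by this ideal is the ring of invariants of that sum. Therefore the degrees of the members of $C_\sigma$, taken together, are the degrees of the top factors of $G_\sigma$ with $2d$ deleted.

A simple factor has one generator in degree $4$ and at most one in each degree. Thus $|C_\sigma|=|\sigma_{2d}|$. If $d$ is odd, every member has all the degrees $4,6,\dots,2d-2$. If $d$ is even, every member has the degree $2d-4$, so it is $SU(d-1)$, $SU(d-2)$ or $Sp(d/2-1)$. For $d=4$ the last two coincide. For $d\geq6$ the degrees $6$ and $2d-2$ occur equally often, which excludes $SU(d-2)$. This proves the claim.

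\emph{Step 4. The colouring.}
Let $\tau\subset\sigma$. By Step 1 and injectivity of $\ft_\tau\to\ft_\sigma$, the set $C_\tau$ consists of the factors of $\ft_0$ whose image in $\ft_\sigma$ lies in the sum of the members of $\mathcal T_\tau$. So $C_\tau\subset C_\sigma$, and Step 2 gives $C_{\tau\cap\tau'}=C_\tau\cap C_{\tau'}$ for $\tau,\tau'\subset\sigma$. Put
\[
C^\circ_\tau=C_\tau\setminus\bigcup_{\tau'\subsetneq\tau}C_{\tau'},\qquad
V^\circ_\tau=\{v\in V_{2d}\mid\bar v=\tau\}.
\]
Then $C_\sigma=\coprod_{\tau\subset\sigma}C^\circ_\tau$ and $\sigma_{2d}=\coprod_{\tau\subset\sigma}V^\circ_\tau$. By induction over $P'$, $|C^\circ_\tau|=|V^\circ_\tau|$ for all $\tau$. Choose bijections $V^\circ_\tau\to C^\circ_\tau$. Together they define a map on $V_{2d}$ that is injective on every simplex. This colours $L^1$ by the extendable factors of $G_0$.
\end{proof}

For $d=3$ this is a second proof that $\chi_{Top}=\chi$. For $d=4$ it shows that the algebra $B(n,G)$ of \cite{HS} is realizable if and only if $\chi(G)\leq n$. For $d=p+1$ it shows that the sufficient condition of \cite{HS} for realizing $A_p(\mathbf s,G)$ is also necessary.

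\section{Frames}\label{sec:frames}

In this section and the next we assume $\phi\leq6$. We write $R\sigma_k$ for the free $R$-module on $\sigma_k$.

\begin{definition}\label{frame}
A \emph{frame} of $(K,\phi)$ over a field $\mathbf k$ consists of a family $F_\sigma$ of pairs $(a,b)\in\mathbf k\sigma_4\times\mathbf k\sigma_6$ for each $\sigma\in P'$, such that:
\begin{enumerate}
\item the first entries form a basis of $\mathbf k\sigma_4$, and the nonzero second entries form a basis of $\mathbf k\sigma_6$;
\item if $\tau\subset\sigma$, each pair in $F_\sigma$ restricts either to $(0,0)$ or to $(\lambda^2a',\lambda^3b')$, for some $(a',b')\in F_\tau$ and $\lambda\in\mathbf k^\times$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{classification}
$SR(K,\phi)$ is realizable if and only if $(K,\phi)$ has a frame over $\F_p$ for every prime $p\not\equiv1\pmod3$.
\end{theorem}

We prove necessity here and sufficiency in Section \ref{sec:construct}.

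\begin{proof}[Proof of necessity]
The groups $G_\sigma$ of Theorem \ref{structure} are products of copies of $SU(2)$ and $SU(3)$. Take the pairs of Chern classes $(c_2,c_3)$ of the factors, with $c_3=0$ for $SU(2)$. They satisfy (1) over $\Z_p$.

Let $\pi\colon\ft_\tau\to\fu'$ be the projection to a factor of $\ft_\sigma$. By Lemma \ref{weyl}, the sum of the factors not killed by $\pi$ embeds in $\fu'$, and its Weyl group is a subquotient of that of $\fu'$. The latter has order $2$ or $6$, so there is at most one such factor $\fu$. If there is none, the pair of $\fu'$ restricts to $(0,0)$.

If $\fu$ has rank one, its image is a line negated by a Weyl group element, so it is spanned by a coroot. If $\fu$ has rank two, then $\pi$ identifies the two Weyl groups. All automorphisms of $S_3$ are inner, so Schur's lemma applies. In both cases, up to the Weyl group, $\pi|_\fu$ is a scalar $\lambda$ times the standard inclusion. Thus the pair of $\fu'$ restricts to $(\lambda^2c_2,\lambda^3c_3)$, where $(c_2,c_3)$ is the pair of $\fu$. Since restriction is integral, $\lambda\in\Z_p$. Reduction modulo $p$ gives a frame.
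\end{proof}

The following observation lets us change coefficients.

\begin{lemma}\label{lift}
Let $\mathcal F$ be a contravariant functor from $P'$ to finitely generated free $R$-modules, and let $k\in\{4,6\}$. A natural isomorphism $\mathcal F(\sigma)\cong R\sigma_k$ amounts to functionals $\ell_v\colon\mathcal F(\bar v)\to R$, for $v\in V_k$, such that for each $\sigma$ the composites
\[
\mathcal F(\sigma)\to\mathcal F(\bar v)\xrightarrow{\ \ell_v\ }R,\qquad v\in\sigma_k,
\]
form a basis of the dual of $\mathcal F(\sigma)$.
\end{lemma}

\begin{proof}
The composites are the coordinates of the isomorphism. Naturality says precisely that the coordinate of $v$ factors through $\mathcal F(\bar v)$.
\end{proof}

\begin{proposition}\label{finite}
Suppose each simplex has at most $r$ vertices. If there is a frame over $\F_2$, then there is one over $\F_p$ for every prime $p>r^{r/2}$.
\end{proposition}

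\begin{proof}
In a frame over $\F_2$, restriction sends basis vectors to basis vectors or to zero. The same rules define functors to free abelian groups in degrees $4$ and $6$. Lift the $\ell_v$ to functionals with values $0$ and $1$ on the bases. For each $\sigma$, the composites in Lemma \ref{lift} form a matrix of zeros and ones with odd determinant. By Hadamard's inequality its absolute value is at most $r^{r/2}$, so it is nonzero modulo $p$. Lemma \ref{lift} over $\F_p$ now carries the bases to a frame.
\end{proof}

\begin{example}\label{bowtie}
We give a realizable ring with no standard partition. Take vertices $x_0,\dots,x_5$ of degree $4$, and $y_i^\epsilon$ of degree $6$ for $1\leq i\leq5$ and $\epsilon\in\{0,1\}$. The maximal simplices are the five sets $\{x_0,x_i,y_i^0,y_i^1\}$, together with the sets $\{x_0,x_i,x_j,y_i^\epsilon,y_j^\delta\}$ for the six pairs
\[
(y_1^0,y_2^0),\ (y_1^0,y_3^0),\ (y_2^1,y_3^1),\ (y_1^1,y_4^0),\ (y_1^1,y_5^0),\ (y_4^1,y_5^1).
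\]
Every other member of $P$ is $\{x_0\}$, or lies between $\{x_0,x_i\}$ and $\{x_0,x_i,y_i^0,y_i^1\}$ for some $i$.

On $\{x_0\}$ take the pair $(x_0,0)$. On $\{x_0,x_i,y_i^0,y_i^1\}$ take the two pairs $(x_0+\epsilon x_i,y_i^\epsilon)$, and use their restrictions on its faces containing $x_0$ and $x_i$. On a maximal simplex of the second kind, put $\epsilon'=1-\epsilon$ and $\delta'=1-\delta$, and take
\[
(x_0+\epsilon x_i+\delta'x_j,\,y_i^\epsilon),\quad
(x_0+\epsilon'x_i+\delta x_j,\,y_j^\delta),\quad
(x_0+\epsilon'x_i+\delta'x_j,\,0).
\]
This is a frame over every field, with all $\lambda=1$. So the ring is realizable.

In a standard partition, the part of $x_0$ would contain exactly one of $y_i^0,y_i^1$ for each $i$, and never both members of a listed pair. The first three pairs then exclude $y_1^0$ from this part, and the last three exclude $y_1^1$. This is a contradiction.
\end{example}

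\section{Construction of spaces from frames}\label{sec:construct}

We first build a diagram at each prime and then glue the diagrams. We work with simplicial sets. If a finite group of order prime to $p$ acts on a simplicial set, the $\Z_p$-cohomology of the orbit set is the ring of invariants. Its use below is a variant of the Clark-Ewing construction \cite{CE}.

\begin{lemma}\label{local}
Suppose $p\equiv1\pmod3$, or $(K,\phi)$ has a frame over $\F_p$. Then some functor on $P$ realizes $\Z_p[-]$.
\end{lemma}

\begin{proof}
If $p\equiv1\pmod3$, then $\Z_p$ contains the groups $\mu_1,\mu_2,\mu_3$ of roots of unity. Take
\[
D_\sigma=\prod_{v\in\sigma}K(\Z_p,2)/\mu_{\phi(v)/2},
\]
with maps that insert base points.

Otherwise, regard $\F_p^\times$ as the group of $(p-1)$st roots of unity in $\Z_p$. We need pointed $\F_p^\times$-spaces $E_2$, $E_3$ and an equivariant pointed map $E_2\to E_3$ with these properties:
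\begin{itemize}
\item the map induces the restriction $\Z_p[c_2,c_3]\to\Z_p[c_2]$;
\item $\lambda\in\F_p^\times$ multiplies $c_i$ by $\lambda^i$;
\item $-1$ acts as the identity on $E_2$.
\end{itemize}
For $p=2$ take $E_k=BSU(k)$. For $p\geq5$ take $E_k=K(M_k,2)/S_k$, where $M_k\subset\Z_p^k$ consists of the vectors with sum zero and $\F_p^\times$ acts by scalars. For $p=3$ let
\[
\theta(g)=J\bar gJ^{-1},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus1.
\]
This automorphism of $SU(3)$ fixes $SU(2)$ pointwise and negates $c_3$. Its square is inner and has order two. Take $E_2=BSU(2)$ and $E_3=BSU(3)/\langle\theta^2\rangle$, with $-1$ acting by $\theta$.

For $\sigma\in P'$, let $D_\sigma$ be the product of one $E_2$ for each $(a,0)\in F_\sigma$ and one $E_3$ for each other pair. Identify $H^*(D_\sigma;\F_p)$ with $\F_p[\sigma]$ by sending $(c_2,c_3)$ to $(a,b)$.

Define $D_\tau\to D_\sigma$ one coordinate at a time. If $(a,b)$ restricts to zero, its coordinate is constant. If it restricts to $(\lambda^2a',\lambda^3b')$, project to the factor of $(a',b')$, apply $\lambda$, and apply $E_2\to E_3$ if necessary. No map $E_3\to E_2$ is needed, since $b=0$ forces $b'=0$. Maps of this form are closed under composition. They are also determined by their effect on mod $p$ cohomology, because $-1$ acts trivially on $E_2$. That effect is the restriction, so $D$ is a strict functor.

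The functors $H^4(D_\sigma;\Z_p)$ and $H^6(D_\sigma;\Z_p)$ reduce modulo $p$ to $\F_p\sigma_4$ and $\F_p\sigma_6$. Lift the functionals of Lemma \ref{lift} to $\Z_p$. They still give bases, by Nakayama's lemma. Since $H^*(D_\sigma;\Z_p)$ is the symmetric algebra on $H^4\oplus H^6$, the functor $D$ realizes $\Z_p[-]$ on $P'$. On $P$ take $D_{\sigma\setminus V_2}\times(\mathbb CP^\infty)^{\sigma_2}$.
\end{proof}

The next result is a version for diagrams of \cite[Proposition 3.1]{AG}. It holds for arbitrary $\phi$.

\begin{proposition}\label{glue}
Suppose that for each prime $p$ some functor $D^p$ on $P$ realizes $\Z_p[-]$. Then $SR(K,\phi)$ is realizable.
\end{proposition}

\begin{proof}
Put $\mathcal K_\sigma(R)=\prod_{v\in\sigma}K(R,\phi(v))$, which is a functor of $\sigma$ by insertion of base points. Replace $D^p_\sigma$ by the equivalent subspace $\hocolim_{\tau\subset\sigma}D^p_\tau$ of $Z=\hocolim_PD^p$. By Lemma \ref{hocolim}, each vertex $v$ defines a class in $H^*(Z;\Z_p)$ that vanishes on $\hocolim_{\sigma\not\ni v}D^p_\sigma$. Represent it by a map which is constant on this subspace. These maps give a natural transformation
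\[
D^p_\sigma\to\mathcal K_\sigma(\Z_p).
\]

Apply functorial $p$-completion \cite{BK}, which does not change the homotopy type of the target. Both sides are now simply connected, with homotopy groups finitely generated over $\Z_p$. The map is an isomorphism on $H^*(-;\Z_p)\otimes\Q$, and on mod $p$ cohomology through degree $2p+1$. By the Hurewicz theorem and Serre's theory, its homotopy fibre $\Phi^p_\sigma$ is $2p$-connected and has finite $p$-groups as homotopy groups.

Let $Y_\sigma$ be the functorial homotopy pullback of
\[
\mathcal K_\sigma(\Z)\longrightarrow\prod_p\mathcal K_\sigma(\Z_p)\longleftarrow\prod_pD^p_\sigma.
\]
The fibre of $Y_\sigma\to\mathcal K_\sigma(\Z)$ is $\prod_p\Phi^p_\sigma$, which has finite homotopy groups. So $Y_\sigma$ is simply connected and of finite type. Comparing fibres and bases shows that $Y_\sigma\to D^p_\sigma$ is a mod $p$ equivalence for every $p$.

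The fundamental classes of $\mathcal K_\sigma(\Z)$ give a natural map $\Z[\sigma]\to H^*(Y_\sigma;\Z)$. It is an isomorphism after tensoring with each $\Z_p$, hence an isomorphism. By Lemma \ref{hocolim}, $\hocolim_PY$ realizes $SR(K,\phi)$.
\end{proof}

Lemma \ref{local} and Proposition \ref{glue} complete the proof of Theorem \ref{classification}.

\section{Some problems}\label{sec:problems}

Proposition \ref{finite} bounds the primes that must be checked in terms of the dimension of $K$. We have not determined which of them can be omitted.

\begin{question}
For which primes $p$ is there a pair $(K,\phi)$ with a frame over $\F_2$ but none over $\F_p$?
\end{question}

Theorem \ref{structure} and Proposition \ref{glue} hold in all degrees. The step that is special to degrees at most $6$ is the passage from linear data to a strict diagram of spaces in Lemma \ref{local}.

\begin{question}
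Is there a notion of frame that characterizes the realizable Stanley-Reisner rings in all degrees?
\end{question}

\end{document}
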